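\documentclass[10pt,conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\teq}{\mathbin{\triangleq}}

\title{Time--Memory Lower Bounds for\\Backpropagation via Forked Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of the gradient of a stateful computation, such as a
recurrent neural network. Backpropagation preserves running time up to a
constant factor, but not memory. We prove unconditionally that no method
preserves both. For every constant $C$, there are explicit polynomial
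computations whose gradient, though no larger than their working memory, can
be obtained in $C$ times their running time only with polynomially more
memory.

With memory for $T^\alpha$ states of a computation lasting $T$ ticks, where
$1/\alpha$ is not an integer, the gradient can cost
$\lceil 1/\alpha\rceil-o(1)$ times as much as the computation itself. This
matches the number of evaluations made by Griewank's checkpointing, which was
known to be optimal only among store-and-recompute schedules. Our bounds hold
for all real-number programs with Lipschitz operations and arbitrary
branching.
\end{abstract}

\section{Introduction}\label{sec:intro}

Recurrent neural networks, time-stepping simulators and loops in numerical
programs all apply a \emph{cell} $\phi$ once per clock tick, handing a state
from each tick to the next:
\[
  (s_t,y_t)=\phi(s_{t-1},x_t,\theta),\qquad t=1,\dots,T.
\]
Here the $x_t$ are data, $\theta\in\RR^p$ holds the parameters, and
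$s_t\in\RR^n$. Evaluating a loss $L=y_T$ takes one look at each input and
room for one state, however large $T$ is.

Training needs the gradient $\nabla_\theta L$, and every general method for
finding it gives up one of these two economies. Sprunger and Katsumata
\cite{SK} showed that a directional derivative of a stateful computation is
another stateful computation, with twice the state. A gradient takes $p$
directional derivatives, however, and they named this as an obstacle to using
their theory in practice. Backpropagation through time \cite{Werbos} finds all
$p$ entries in a constant multiple of the original time, as the
Baur--Strassen theorem \cite{BS} guarantees in general, but it stores all $T$
states. \emph{Checkpointing} \cite{Griewank} stores some states and recomputes
the rest. With room for about $T^{1/r}$ states, it evaluates each tick $r$
times.

Checkpointing is optimal among schedules that store and recompute whole states
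\cite{GPR,GW}. This says nothing about algorithms that look inside the cell,
store coded combinations of states, or reach the gradient without visiting the
states at all. Such algorithms deserve to be taken seriously: for the related
problem of tree evaluation, algebraic methods have beaten every
store-and-recompute strategy \cite{CM}. So a basic question remains:
\textbf{Can a gradient always be computed in about the time and about the
memory of the function itself?} If it cannot, is the price paid by
checkpointing the right one?

We show that it cannot, and that for polynomial memory budgets the number of
evaluations made by checkpointing cannot be lowered in the worst case. No
oracle or unproved assumption is involved. The algorithm knows the function,
may read the data in any order and as often as it likes, and has enough
read-write memory to hold the gradient many times over.

\textbf{Outline.} Our first contribution is an explicit polynomial cell, whose
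loss we call the \emph{tree loss} (definition~\ref{def:loss}). It is evaluated
with about one addition per data word (proposition~\ref{prop:cell}). Our main
result says that, for a tree of depth $k$, a program with limited memory must
read the average data word about $k+1$ times to find the gradient
(theorem~\ref{thm:real}). There is also a finite-precision version
(theorem~\ref{thm:finite}). It follows that the Baur--Strassen theorem has no
form preserving time and memory together (corollary~\ref{cor:bs}), and that
checkpointing is optimal in the sense above (corollary~\ref{cor:check}). The
proof repeatedly \emph{forks} the runs of a program until they determine more
about the input than their memory could have carried
(proposition~\ref{prop:descent}).

Our second contribution concerns gradients with respect to the data, which are
too long to store and are written out entry by entry. Here a simpler argument
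reaches down to polylogarithmic memory. With $S$ words, time
$\Omega(T\log T/\log S)$ can be necessary (theorem~\ref{thm:inputs}), again
matching checkpointing.

\section*{Related Work}

The differential calculus of causal computations was developed by Sprunger and
Katsumata \cite{SK} and by Sprunger and Jacobs \cite{SJ}. Running their
derivative in all $p$ directions at once is real-time recurrent learning
\cite{WZ}, which keeps $np$ numbers. Cockett et al.\ \cite{RDC} axiomatized
reverse derivatives, and Smeding and V\'ak\'ar \cite{SV} proved that a
compositional reverse-mode transformation can meet the classical time bound
\cite{Linnainmaa,BS}. Our results limit what any such transformation can
achieve once memory is counted as well.

Griewank \cite{Griewank} introduced binomial checkpointing. Its optimality
among checkpointing schedules is due to Grimm, Pottier and Rostaing-Schmidt
\cite{GPR} and to Griewank and Walther \cite{GW}. These are the closest earlier
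results to ours. The technique applies to arbitrary programs \cite{SP} and is
standard in machine learning \cite{Chen,Gruslys}. It can be avoided for special
architectures, such as those with invertible \cite{Gomez} or submersive
\cite{Moonwalk} layers. For the related problem of reversible simulation, Frank
and Ammer \cite{FA} proved a time--space separation relative to an oracle. We
know of no earlier unconditional separation of a gradient from its function in
simultaneous time and memory.

Kaltofen \cite{Kaltofen} asked whether linear algorithms can be transposed
while preserving both time and space. Bostan, Lecerf and Schost \cite{BLS} do
this for linear straight-line programs with given coefficients. The tree loss
is linear in $\theta$, so our results show that it cannot be done in general
when the coefficients must be computed from read-only data.

The method of Borodin and Cook \cite{BC,Abrahamson} gives time--space lower
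bounds when the output is much larger than the memory. It depends on a
restricted output tape, and the exact restriction can matter \cite{MSW}.
Theorem~\ref{thm:inputs} applies this method at every node of a tree, in the
spirit of P\u{a}tra\c{s}cu and Demaine \cite{PD}. The method does not apply
directly to our main theorem, where the output fits in memory.

For short outputs, lower bounds usually come from communication complexity
\cite{AM,BNS,BSSV}, and we borrow three ideas from that area. Comparing the
messages on the faces of a grid with the answers at its points is the standard
argument for simultaneous messages \cite{NW,PRS,BGKL}. Descending a tree while
sharing one message among many runs is the plan of Viola and Wigderson's bound
for pointer jumping \cite{VW}; see also pass elimination \cite{GM}. Our fork
lemma adapts the convexity argument that finds boxes in dense hypergraphs
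\cite{Erdos}. What we add is a way to extract players and their missing inputs
from an arbitrary reading order, losing almost no reads, for a function that
is the gradient of a cheap one.

\section*{Preliminaries}

We write $[a]$ for $\{1,\dots,a\}$, and $(\tau,\tau']$ for the steps
$\tau+1,\dots,\tau'$ of a computation. The \emph{density} of a subset of a
finite set is the fraction of that set it occupies. Logarithms are binary, and
$q$ is always a prime.

Smooth cells with an initial state, taken up to their input-output behaviour,
are the morphisms of the category $\mathrm{St}_0(\mathbf{Euc}_\infty)$ of
\cite{SK}. Closing the state loop is their delayed trace, and the loss is an
unrolling. No category theory is needed below.

A \emph{straight-line program} has read-only inputs and some registers,
initially zero. Each instruction applies one arithmetic operation to two
operands, which may be inputs, constants or registers, and puts the result in
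a register. Outputs are left in registers.

\section{Programs with Bounded Memory}

To make the lower bounds as strong as possible, we charge for as little as
possible. The input has two read-only parts, a vector $x$ of $N$ \emph{data
words} and a \emph{side input} $P$. As time we count only reads of data words.
As memory we count only what is carried from one read to the next, or from the
last step to the output.

\subsection{Real Programs}

\begin{definition}\label{def:real}
A \emph{track} of width $S$ and length $Q$ consists of addresses
$i_1,\dots,i_Q\in[N]$, a state $\mu_0\in\RR^S$, and Lipschitz maps
$\varphi_1,\dots,\varphi_Q,\psi$. On a real input $(x,P)$ it computes
\[
  \mu_\tau=\varphi_\tau(\mu_{\tau-1},x_{i_\tau},P)\in\RR^S
\]
and outputs $\psi(\mu_Q)$.

A \emph{real program} with $S$ registers and $Q$ reads is a countable family
of tracks of width $S$ and length at most $Q$. It \emph{computes} a function on
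a set of inputs if, for each of them, at least one track outputs the right
value.
\end{definition}

A track is thus a finite part of a stateful morphism sequence in the sense of
\cite{SK}, built from Lipschitz maps and fed with the data in an order of its
own choosing. Some regularity is needed here, since otherwise one register
could hold the whole input by interleaving digits.

The definition covers any terminating algorithm whose real operations are
locally Lipschitz on open domains, such as arithmetic, $\exp$, $\log$, $\tanh$
and $\max$. The algorithm may also use comparisons, rounding, computed
addresses, coin tosses and unlimited discrete memory. Indeed, each run follows
one of countably many control paths. Along a path, the map from one read to the
next is Lipschitz on a small closed rational ball around the point where it is
used. Composing with the projection onto that ball makes it Lipschitz
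everywhere, and there are only countably many choices of balls.

Reads also bound the number of arithmetic operations, with no loss in the
leading constant.

\begin{lemma}\label{lem:slp}
A straight-line program with $S$ registers, $F$ instructions and $p$ outputs
gives a real program with $S+1$ registers and at most $F+p$ reads.
\end{lemma}
\begin{proof}
Delete unused instructions until none is left, and let $F'\le F$ remain. At
least $F'-p$ of their $2F'$ operands are results of earlier instructions, so
at most $F'+p$ are data words. The extra register holds a first operand while
the second is read.
\end{proof}

\subsection{Finite Programs}

Our counting argument takes place over finite fields, where no regularity is
required.

\begin{definition}\label{def:finite}
A \emph{program over $\FF_q$} of width $S$ and length $Q$ has at most $q^S$
states, one of them initial. At step $\tau\in[Q]$ it chooses a data word as a
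function of $\tau$, its state and $P$. Its next state is a function of these
and of the value of that word. Its output is a function of its last state.
It is \emph{oblivious} if the word chosen depends only on $\tau$.
\end{definition}

\subsection{Checkpointing}

We recall the upper bound to be matched, in a simple form. To \emph{reverse} a
tick is to apply the transposed Jacobian of the cell to one vector. This costs
a constant multiple of an evaluation \cite{Linnainmaa,BS}.

\begin{proposition}[\cite{Griewank}]\label{prop:check}
For every $r\ge1$, the gradient of a $T$-tick computation can be found by
evaluating each tick at most $r$ times and reversing it once. Besides the
gradient and the workspace of one tick, at most $r\lceil T^{1/r}\rceil$ states
are stored.
\end{proposition}
\begin{proof}
Cut the ticks into at most $\lceil T^{1/r}\rceil$ nearly equal blocks, and run
forward, storing the state at the start of each. Treat the blocks recursively
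from last to first, cutting into the same number of pieces. After $r$ levels
the blocks are single ticks.
\end{proof}

\section{A Causal Computation with an\\Expensive Gradient}\label{sec:loss}

Suppose the contribution of each tick to the loss is multiplied by the sum of
the data in a surrounding block of ticks. That sum is known only when the block
ends. A forward evaluation can postpone the multiplication cheaply, because it
is producing a single number. For the $p$ entries of the gradient, postponing
takes $p$ times the memory. It therefore seems necessary to scan the block once
to learn its sum and again to use it. We nest several copies of this situation.

\subsection{The Tree Loss}

Fix positive integers $k,b,d,h,p$ with $b\ge2$, and put
\begin{gather*}
  T\teq b^k,\qquad N\teq Tdh,\\
  m\teq(k+1)h,\qquad K\teq(k+1)(k+3).
\end{gather*}
Identify the ticks with the leaves, from left to right, of the complete $b$-ary
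tree of depth $k$. Let $v_0(t),\dots,v_k(t)$ be the path from the root to the
leaf $t$.

Each leaf $t$ carries $d$ \emph{data vectors} of $h$ words each, and a
$p\times m$ matrix $P_t$, its \emph{table}. The tables form the side input.
For a node $v$, let $X_v$ be the sum of all data vectors below $v$. We read a
vector as the list of coefficients of a polynomial in one indeterminate
$\zeta$, so that vectors can be multiplied.

\begin{definition}\label{def:loss}
Let $\lambda_t\teq X_{v_0(t)}X_{v_1(t)}\cdots X_{v_k(t)}$, a polynomial of
degree less than $m$, viewed as a column of $m$ coefficients. The \emph{tree
loss} and its gradient are
\[
  L\teq\sum_{t=1}^T\theta^{\top}P_t\lambda_t,
  \qquad
  G\teq\nabla_\theta L=\sum_{t=1}^T P_t\lambda_t .
\]
\end{definition}

The entries of $G$ are homogeneous polynomials of degree $k+2$ in $(x,P)$, with
integer coefficients. In particular, $G$ makes sense over every field.

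\begin{proposition}\label{prop:cell}
Suppose $3\le h\le p$, and let $n\teq Kh$.
\begin{enumerate}
\item $L$ is the output at tick $T$ of a polynomial cell with an
$n$-dimensional state. Running this cell is a straight-line program with $n+2$
registers and at most $(1+3Kp/d)N$ instructions.
\item $G$ has a straight-line program with $p+n+2$ registers and at most
$(k+1)(1+6p/d)N$ instructions.
\end{enumerate}
\end{proposition}

The cell is written out in the appendix. For large $d$, the loss costs about
$N$ operations, and the evident program for its gradient costs $k+1$ times as
much.

\subsection{The Lower Bound}

Our main result is that this factor $k+1$ cannot be lowered. Its hypothesis
involves a number $0<\varepsilon<1/2$ and an integer $a$, which measures how
much larger the memory is than the gradient:
\begin{equation}\label{eq:star}
  \frac{5a^{k+1}}{\varepsilon}\;\le\;h\;\le\;p\;\le\;
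  \frac{\varepsilon^2}{7k\,a^k}\,hb .
\end{equation}
The first inequality rules out postponing the multiplications. The last rules
out storing the sums of all $b$ children of a node.

\begin{theorem}\label{thm:real}
Let $\sigma\ge1$ be an integer, and suppose \eqref{eq:star} holds with
$a=4\sigma K$. Every real program with $\sigma p$ registers that computes $G$
on some nonempty open set makes at least $(1-2\varepsilon)(k+1)N$ reads.
\end{theorem}

Infinite precision is not the source of the difficulty. On inputs with entries
$0$ and $1$, the entries of $G$ are integers of $O(k\log N)$ bits, and
approximating them with error below $1/2$ determines $G$ over $\FF_2$. Say that
a program \emph{reads whole vectors} if its steps come in consecutive blocks of
$h$, each reading the entries of one data vector in order.

\begin{theorem}\label{thm:finite}
Suppose \eqref{eq:star} holds with $a\ge9$. Take a probability distribution on
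programs over $\FF_2$ of length $Q$, with at most $pa/(4(k+1))$ bits of memory,
that outputs $G$ with probability at least $1/2$ on each input. Assume that
either
\begin{enumerate}
\item the programs are oblivious, or
\item they read whole vectors, and $\varepsilon h\ge25\,T\log((k+1)N)$.
\end{enumerate}
Then $Q\ge(1-2\varepsilon)(k+1)N$.
\end{theorem}

Both theorems are proved in section~\ref{sec:forks}. We first state two
consequences of theorem~\ref{thm:real}, leaving the choices of parameters to
the appendix.

\subsection{Time and Memory Together}

\begin{corollary}\label{cor:bs}
For all integers $k,\sigma\ge1$ there are integers $p$ and
\[
  F\le(32\sigma k^2)^{(k+2)(k+3)}
\]
and an explicit polynomial with the following properties. It has a
straight-line program with $p$ registers and at most $F$ instructions. Every
real program with $\sigma p$ registers that computes $p$ designated partial
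derivatives of it makes at least $(k+1)F/4$ reads.
\end{corollary}

Consider any method for differentiating straight-line programs of up to $F$
instructions, and measure its memory against the larger of the original memory
and the size of the gradient. Fixing $k$ and letting $\sigma$ grow, we see that
a constant time factor $C$ forces a memory factor $F^{\Omega(1/C^2)}$. Taking
$k$ as large as the bound on $F$ allows, we see that a polylogarithmic memory
factor forces a time factor
\[
  \Omega\bigl(\sqrt{\log F/\log\log F}\bigr).
\]

\subsection{Optimality of Checkpointing}

\begin{corollary}\label{cor:check}
Let $0<\alpha,\delta<1$ with $1/\alpha$ not an integer, and let
$r=\lceil1/\alpha\rceil$. Let $n$ be a sufficiently large multiple of $r(r+2)$,
and $T$ a sufficiently large $(r-1)$th power. There is a polynomial cell with
an $n$-dimensional state and at most $\delta nT^\alpha$ parameters, whose
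$T$-tick loss is evaluated by $F$ instructions, such that every real program
for the gradient with $nT^\alpha$ registers makes at least $(r-\delta)F$ reads.
\end{corollary}

Since $\alpha>1/r$, this much memory holds the states stored by
proposition~\ref{prop:check}, which uses $r$ evaluations and one reversal per
tick. So the worst-case time factor is $r+O(1)$ with an absolute constant,
among cells whose single ticks can be reversed within the budget. For the tree
loss, lemma~\ref{lem:slp} and proposition~\ref{prop:cell}(2) determine the
leading constant of the operation count exactly.

The memory at which an evaluation can first be saved is also the one
checkpointing predicts. Taking $p$ as large as \eqref{eq:star} allows shows
that beating the factor $k+1$ by a fixed margin can require
$\Omega(nT^{1/k})$ registers. For $k=2$, this is the familiar $\sqrt T$ of
\cite{Chen}.

\section{Skeletons and Forks}\label{sec:forks}

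The strategy is as follows. If a program makes too few reads, we find a path
$v_0,\dots,v_k$ and cut the run into $k+1$ intervals so that interval $j$
overlooks some words below $v_j$. Changing those words in $a$ ways forks a run
into $a$ runs that are indistinguishable during that interval. Forking in every
interval gives $a^{k+1}$ runs, whose outputs reveal $pa^{k+1}$ independent
linear functions of the table at $v_k$. Each interval, however, accounts for
only $a^k$ memory states. This is impossible when
$(k+1)a^kS\ll pa^{k+1}$.

The difficulty is that the overlooked words were probably read earlier, so
changing them disturbs the memory at the start of the interval. We compensate
by also changing words below siblings of $v_j$. For that reason the path cannot
be chosen in advance.

Throughout this section we assume \eqref{eq:star} with $a\ge9$, and put
$g\teq\lfloor\varepsilon h\rfloor$ and $B\teq\lceil4pa^k/g\rceil$. Since
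$g\ge\frac45\varepsilon h$ and $B\le5pa^k/g$, we have
\begin{equation}\label{eq:params}
  4a^{k+1}\le g\le h\le p,\quad B\le p,\quad B\le\varepsilon b/k .
\end{equation}

\subsection{The Skeleton of a Run}

Each node gets an interval of time. It begins when the interval of its parent
ends, and lasts for as long as the data below the node are not nearly all read.

\begin{definition}\label{def:skeleton}
Consider a run of length $Q$. Working down from the root, define for each node
$v$ two times $\tau^-(v)\le\tau(v)$ and a set $U(v)$ of $g$ data words.
\begin{itemize}
\item $\tau^-(v)$ is $0$ at the root, and otherwise is $\tau$ of the parent of
$v$.
\item $\tau(v)$ is the largest $\tau\le Q$ such that some data vector below $v$
has at least $g$ entries not read in $(\tau^-(v),\tau]$.
\item $U(v)$ consists of the first $g$ such entries, for $\tau=\tau(v)$, in the
first such vector.
\end{itemize}
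These data form the \emph{skeleton} of the run. A leaf $v$ is
\emph{unfinished} if $\tau(v)=Q$. An internal node is \emph{unfinished} if it
has more than $B$ unfinished children. All other nodes are \emph{finished}.
\end{definition}

\begin{lemma}\label{lem:count}
If the root is finished, then $Q\ge(1-2\varepsilon)(k+1)N$.
\end{lemma}
\begin{proof}
If $\tau(v)=Q$, the same holds at every descendant of $v$, so $v$ is unfinished
because $b>B$. A finished node $v$ therefore has $\tau(v)<Q$. By maximality,
each data vector below $v$ has at most $g$ entries not read in
$(\tau^-(v),\tau(v)]$. If $v$ has depth $j$, this interval contains at least
$(1-\varepsilon)N/b^j$ reads of words below $v$.

No read is counted for two nodes, since nodes on a common path have disjoint
intervals and other pairs have disjoint sets of words. A finished internal node
has at least $b-B$ finished children, so there are at least $(b-B)^j$ finished
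nodes of depth $j$. By \eqref{eq:params},
\[
  Q\ge(1-\varepsilon)N\sum_{j=0}^k\Bigl(1-\frac\varepsilon k\Bigr)^j
  \ge(1-\varepsilon)^2(k+1)N.\qedhere
\]
\end{proof}

\subsection{Forking a Dense Set}

The next lemma supplies the compensating changes. It finds $a$ tuples that
agree up to some coordinate, part ways there, and can all be completed in many
common ways.

\begin{lemma}[Fork lemma]\label{lem:fork}
Let $\Sigma,R$ be nonempty finite sets and $\ell,\kappa$ positive integers. Let
$A\subseteq\Sigma^\ell\times R$ have density
$\delta\ge2(\kappa/|\Sigma|)^\ell$. For each $i\in[\ell]$, $\rho\in R$ and
sequence $y$ of fewer than $a$ elements of $\Sigma$, let
$\Bad_i(\rho;y)\subseteq\Sigma$ have at most $\kappa$ elements.

Then there are $i\in[\ell]$, tuples $u^1,\dots,u^a\in\Sigma^\ell$ that agree in
their first $i-1$ coordinates, and $R'\subseteq R$ of density at least
$(\delta/2\ell)^a$, such that for all $\rho\in R'$ and $e\in[a]$,
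\begin{equation}\label{eq:fork}
  (u^e,\rho)\in A,\qquad u^e_i\notin\Bad_i(\rho;u^1_i,\dots,u^{e-1}_i).
\end{equation}
\end{lemma}
\begin{proof}
An \emph{$i$-context} is a tuple $(u_1,\dots,u_{i-1},\rho)$, and a
\emph{completion} of it is a choice of $u_i,\dots,u_\ell$. In each $i$-context,
call \emph{popular} the $\kappa$ values of $u_i$ having the most completions in
$A$, breaking ties arbitrarily.

At most $\kappa^\ell|R|\le|A|/2$ points have every coordinate popular. So for
some $i$, the points of $A$ with unpopular $u_i$ have density at least
$\delta/2\ell$. For an $i$-context $C$, let $\gamma(C)$ be the fraction of its
completions that lie in $A$ and have unpopular $u_i$. The mean of $\gamma$ is
at least $\delta/2\ell$. By the choice of the popular values, if we forbid
\emph{any} set of at most $\kappa$ values of $u_i$, the permitted completions
in $A$ still form a fraction at least $\gamma(C)$.

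Choose $C$ uniformly, and then $a$ completions independently and uniformly.
Checking them one at a time, we find that \eqref{eq:fork} holds for all $e$
with probability at least $\mathbb E[\gamma^a]\ge(\delta/2\ell)^a$. By
averaging, we can fix all the random choices except $\rho$.
\end{proof}

\subsection{Descending the Tree}

We come to the key step.

\begin{proposition}\label{prop:descent}
Let a program over $\FF_q$ have width $S\le pa/(4(k+1))$. Suppose it outputs
$G$ on a set $\Omega$ of inputs of density at least $q^{-g/4}$, all giving the
same skeleton. Then the root of this skeleton is finished.
\end{proposition}
\begin{proof}
Put $D_0=g/4$, $D_1=D_0+1+S/a$, and $D_{j+1}=D_j+2p/a^j+S/a$ for $j\ge1$. For
every $j\le k+1$,
\begin{equation}\label{eq:budget}
  D_j\le\frac g4+1+\frac{2p}{a-1}+\frac{(k+1)S}{a}\le\frac{3p}4+1<p .
\end{equation}

Suppose the root is unfinished. For $j=0,\dots,k+1$ we construct
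\begin{itemize}
\item a path $v_0,\dots,v_{j-1}$ of unfinished nodes, starting at the root,
\item a set $\Phi_j$ of data words, with an assignment $\xi_c$ to $\Phi_j$ for
each $c\in[a]^j$, and
\item a set $\Omega_j$ of assignments to all the other inputs, including the
tables.
\end{itemize}
Write $\tau_0=0$ and $\tau_j=\tau(v_{j-1})$. We maintain four properties.
\begin{enumerate}
\item[P1.] $\Omega_j$ has density at least $q^{-D_ja^j}$.
\item[P2.] For each $c$, the inputs $(\xi_c,z)$ with $z\in\Omega_j$ all lie in
$\Omega$, and all give the same state at time $\tau_j$.
\item[P3.] For each $z\in\Omega_j$, the $a^j$ values of the product
$X_{v_0}\cdots X_{v_{j-1}}$ at the inputs $(\xi_c,z)$ are linearly independent
in $\FF_q[\zeta]$.
\item[P4.] If $j\ge1$, the words of $\Phi_j$ below $v_{j-1}$ are exactly those
of $U(v_{j-1})$.
\end{enumerate}
For $j=0$, take $\Phi_0=\emptyset$ and $\Omega_0=\Omega$. The empty product is
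$1$. Now let $j\le k$ and suppose stage $j$ is complete.

\emph{Choosing candidates.} If $j=0$, let $\ell=1$ and let $w_1$ be the root.
Otherwise let $\ell=B$, and choose $B$ unfinished children $w_1,\dots,w_\ell$
of $v_{j-1}$, avoiding the one child that contains $U(v_{j-1})$. Number them so
that $\tau(w_1)\le\dots\le\tau(w_\ell)$. By P4, no word of $\Phi_j$ lies below
a candidate. Every candidate has $\tau^-(w_i)=\tau_j$, so on each input in
$\Omega$ and for each $i$,
\begin{equation}\label{eq:unread}
  U(w_i),\dots,U(w_\ell)\text{ are not read in }(\tau_j,\tau(w_i)].
\end{equation}

Split an assignment $z$ as $(u,\rho)$, where $u_i\in\Sigma\teq\FF_q^g$ gives
the values of $U(w_i)$ and $\rho\in R$ gives everything else. Let
$\iota_i(u_i)\in\FF_q^h$ be the vector with these values in the positions of
$U(w_i)$, and zeros elsewhere. Then $X_{w_i}$ is $\iota_i(u_i)$ plus a function
of $\rho$. We write it as $X_i(u_i,\rho)$. It is injective in $u_i$ and does not
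depend on $c$.

\emph{Fixing the ancestors.} If $j=0$, let $A=\Omega_0$. If $j\ge1$, then $u$
affects $X_{v_0},\dots,X_{v_{j-1}}$ only through $\sum_i\iota_i(u_i)$. Let
$A\subseteq\Omega_j$ be the subset on which this sum takes its most frequent
value. On $A$, the $a^j$ products in P3 depend only on $\rho$. Let $W(\rho)$ be
their span, taking $W(\rho)=0$ if $\rho$ does not occur in $A$.

\emph{Forking.} Let $\Bad_i(\rho;y_1,\dots,y_{e-1})$ consist of those
$y\in\Sigma$ for which some nonzero $\omega\in W(\rho)$ satisfies
\[
  X_i(y,\rho)\,\omega\;\in\;V\teq\sum_{s<e}X_i(y_s,\rho)\,W(\rho).
\]
Since $\FF_q[\zeta]$ has no zero divisors, a nonzero $\omega$ and an element of
$V$ determine at most one $y$. So this set has at most
$|W(\rho)||V|\le\kappa\teq q^{a^{k+1}}$ elements.

By \eqref{eq:params}, $2(\kappa/|\Sigma|)^\ell\le q^{1-3g\ell/4}$. Let $\delta$
be the density of $A$. If $j=0$, then $\delta\ge q^{-g/4}\ge q^{1-3g/4}$. If
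$j\ge1$, then by \eqref{eq:budget} and the definition of $B$,
\[
  \delta\ge q^{-D_ja^j-h}\ge q^{-pa^k-p}\ge q^{1-3pa^k}\ge q^{1-3gB/4}.
\]
Lemma~\ref{lem:fork} therefore gives $i$, $u^1,\dots,u^a$ and $R'$. Set
\begin{gather*}
  v_j=w_i,\qquad \xi_{(c,e)}=(\xi_c,u^e),\\
  \Phi_{j+1}=\Phi_j\cup U(w_1)\cup\dots\cup U(w_\ell).
\end{gather*}
This establishes P4. For $\rho\in R'$, avoiding the bad sets means that each
$X_i(u^e_i,\rho)$ is nonzero and that the sum of the $a$ spaces
$X_i(u^e_i,\rho)W(\rho)$ is direct. So P3 holds at stage $j+1$ for every
$\rho\in R'$.

\emph{Fixing the memory.} Take $c\in[a]^j$ and $\rho\in R'$. By P2, the $a$
inputs $(\xi_c,u^e,\rho)$ lie in $\Omega$ and give the same state at time
$\tau_j$. They differ only in $U(w_i),\dots,U(w_\ell)$. By \eqref{eq:unread},
they also give the same state at time $\tau_{j+1}=\tau(w_i)$.

So the states of all $a^{j+1}$ runs at time $\tau_{j+1}$ are described by a
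list of just $a^j$ states. As $\rho$ varies, this list takes at most $q^{Sa^j}$
values. Let $\Omega_{j+1}\subseteq R'$ be the subset on which it takes its most
frequent value. Then P2 holds, and $\Omega_{j+1}$ has density at least
$(\delta/2\ell)^aq^{-Sa^j}$. For $j=0$, we have $\delta/2\ell\ge q^{-D_0-1}$.
For $j\ge1$, we have $\delta/2\ell\ge q^{-D_ja^j-2p}$, because $h\le p$ and
$2B\le2p\le q^p$. In both cases P1 follows, completing stage $j+1$.

\emph{The contradiction.} At stage $k+1$, the node $t=v_k$ is an unfinished
leaf, so $\tau_{k+1}=Q$. By P2, for each $c\in[a]^{k+1}$ the value
$G(\xi_c,z)$ is the same for all $z\in\Omega_{k+1}$.

Fix every coordinate of $z$ except the table $P_t$, so that the tables
completing it to a member of $\Omega_{k+1}$ have density at least
$q^{-D_{k+1}a^{k+1}}$. Then $G(\xi_c,z)=P_t\lambda^c+\beta^c$, where the vectors
$\lambda^c$ and $\beta^c$ do not depend on $P_t$. By P3, the $\lambda^c$ are
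linearly independent. These tables therefore satisfy $pa^{k+1}$ independent
affine equations, and have density at most $q^{-pa^{k+1}}$. This contradicts
\eqref{eq:budget}.
\end{proof}

\subsection{From Finite Programs to the Main Theorems}

Real programs reduce to finite ones by choosing a generic track and rounding
its state. The details are in the appendix.

\begin{lemma}\label{lem:round}
Suppose a real program with $S$ registers and $Q$ reads computes $G$ on a
nonempty open set. For every large enough prime $q$, some oblivious program
over $\FF_q$ of width $(k+3)S$ and length at most $Q$ outputs $G$ on all
inputs.
\end{lemma}

\begin{proof}[Proof of theorem~\ref{thm:real}]
Here $a=4\sigma K\ge32$. Lemma~\ref{lem:round} gives a correct oblivious
program of width $(k+3)\sigma p=pa/(4(k+1))$. All its runs have the same
skeleton. Apply proposition~\ref{prop:descent} and lemma~\ref{lem:count}.
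\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:finite}]
By averaging, one program is correct on at least half of the inputs. In the
first case it has a single skeleton, and we conclude as above.

In the second case we may assume $Q<(k+1)N$. The vector containing $U(v)$ is
not read by any block lying wholly in $(\tau^-(v),\tau(v)]$. So $U(v)$ is
determined by these two times, the vector, and whether that vector is read by
each of the at most two blocks cut by the ends of the interval. Given
$\tau^-(v)$, this leaves at most $(Q+1)\cdot4N/h\le((k+1)N)^2$ choices for
$\tau(v)$ and $U(v)$.

There are fewer than $2T$ nodes, and hence at most $((k+1)N)^{4T}$ skeletons.
Since $g\ge20\,T\log((k+1)N)$, the correct inputs with some one skeleton have
density at least $2^{-g/4}$. Proposition~\ref{prop:descent} and
lemma~\ref{lem:count} apply again.
\end{proof}

\section{Gradients with Respect to the Data}

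The full reverse derivative of an unrolled computation has an entry for every
input of every tick. The gradient of a deep network with separate weights in
each layer is similar. Such a gradient may be much larger than the memory, so
we let the program write its entries one at a time, in any order, without
reading them back.

A \emph{branching program} over $\FF_q$ with space $S\in\ZZ_{>0}$ has at most
$q^S$ configurations. Each one either halts, reads one input and branches on
its value, or writes a pair $(t,\gamma)$ and moves on.

A much simpler loss is now enough. Keep the tree of section~\ref{sec:loss}, put
a single scalar $x_t$ at each leaf, and let
\[
  E\teq\frac12\sum_vX_v^2,\qquad
  \gamma_t\teq\frac{\partial E}{\partial x_t}=\sum_{j=0}^kX_{v_j(t)} .
\]
By adding each completed sum to that of its parent, we can evaluate $E$
causally with $O(T)$ operations and $k+O(1)$ registers.

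\begin{theorem}\label{thm:inputs}
Let $q>k$. Suppose that, on at least half of all inputs, a branching program
over $\FF_q$ with space $S$ halts having written each pair $(t,\gamma_t)$ once
and nothing else. Then on some input it makes at least
\[
  kT\Bigl(1-\frac{2S+2}{b}\Bigr)
\]
reads. For $b=4S+4$, this is $T\log T/(2\log(4S+4))$.
\end{theorem}

The idea is that between the first output below a node and the first output
below a typical child, the program must read everything below that child. The
appendix gives the proof.

Taking $T<q\le2T$, the theorem gives time $\Omega(T\log T/\log S)$ on a
random-access machine with $S$ words of $O(\log T)$ bits and integer data. In
the other direction, proposition~\ref{prop:check} with
$r=\lceil2\log T/\log S\rceil$ produces each entry once. For states of
$O(\log T)$ words and $\log^4T\le S\le T$, it uses $O(S)$ words and has time
factor $O(\log T/\log S)$. So the bound is tight throughout this range.

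\section{Conclusion and future directions}

We have shown that a gradient can be inherently more expensive than its
function once time and memory are counted together. Directional derivatives of
causal computations can be rolled back into small causal machines \cite{SK}.
For gradients, no fixed number of machines with state $O(n+p)$, each handing
its final state to the next, can do the same, in whatever order each of them
reads the data. With polynomial memory, the number of passes needed in the
worst case is the number of evaluations that checkpointing makes.

One quantitative gap remains. In corollary~\ref{cor:check}, the gradient
occupies a small constant fraction of the memory. If instead we ask for the
least ratio of memory to $n+p$ that permits a time factor $C$, we know only
that it lies between $F^{\Omega(1/C^2)}$ and $F^{O(1/C)}$. The loss arises
because the siblings at depth $j$ must compensate for $a^j$ runs at once.

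In finite precision, theorem~\ref{thm:finite} does not cover programs that
choose individual words adaptively, although theorems~\ref{thm:real}
and~\ref{thm:inputs} allow this in their models. We would like to remove that
restriction.

Finally, our theorems concern accurate gradients of specially built
computations. They leave open the cost of estimating a gradient to constant
relative error, and the cost for any particular architecture used in practice.
It would be useful to know which structural properties of a cell, beyond those
exploited in \cite{Gomez,Moonwalk}, allow it to escape these bounds.

\onecolumn
\appendix

\subsection{Proof of proposition~\ref{prop:cell}}

\paragraph{The cell}
For $y\in\RR^h$, let $M(y)$ be the $m\times m$ matrix of multiplication by $y$
modulo $\zeta^m$. The state consists of vectors $Y_0,\dots,Y_k\in\RR^h$ and row
vectors $A_{-1},A_0,\dots,A_k\in\RR^m$, all initially zero. Its dimension is
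$(k+1)h+(k+2)m=Kh=n$.

At tick $t$ the cell receives $\theta$, the data vectors $x_{t,1},\dots,x_{t,d}$,
the table $P_t$, and clock signals $f_0,\dots,f_k$. Here $f_j=1$ if $t$ is the
last leaf below $v_j(t)$, and $f_j=0$ otherwise. These signals are fixed in
advance, so every program knows them. The cell does the following.
\begin{enumerate}
\item Set $Y_k\leftarrow x_{t,1}+\dots+x_{t,d}$ and
$A_k\leftarrow\theta^\top P_t$. For each $j<k$, set $Y_j\leftarrow Y_j+Y_k$.
\item For $j=k,k-1,\dots,0$ in turn, set
\[
  A_{j-1}\leftarrow A_{j-1}+f_j\,A_jM(Y_j),\qquad
  A_j\leftarrow(1-f_j)A_j,\qquad
  Y_j\leftarrow(1-f_j)Y_j .
\]
\item Output the first entry of $A_{-1}$.
\end{enumerate}
This is the same polynomial map at every tick.

Let $v$ have depth $j$, and consider the moment when step 2 reaches $j$ at the
last leaf below $v$. By downward induction on $j$, at that moment
\[
  Y_j=X_v,\qquad
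  A_j=\sum_{t\text{ below }v}\theta^\top P_t\,
      M(X_{v_k(t)})\cdots M(X_{v_{j+1}(t)}).
\]
Indeed, both variables were zero just before the first leaf below $v$. Since
then, $Y_j$ has received the data of each leaf below $v$ and, when $j<k$, $A_j$
has received one contribution from each child of $v$. At the end, therefore,
$A_{-1}=\sum_t\theta^\top P_tM(X_{v_k(t)})\cdots M(X_{v_0(t)})$. Its first entry
is its product with the polynomial $1$. This is $L$, since $\deg\lambda_t<m$.

Step 1 takes at most $dh+kh+2pm$ instructions. A column of $M(Y_j)$ contains at
most $h$ entries of $Y_j$ and is otherwise zero, so one round of step 2 takes
at most $m(2h+1)+m+h+1\le3mh$ instructions. Using $h\le p$, a tick costs at most
\[
  dh+ph\bigl(k+2(k+1)+3(k+1)^2\bigr)\le dh+3Kph .
\]
Two scratch registers suffice. Multiplying by $T$ gives the first claim.

\paragraph{The gradient}
Visit the nodes in preorder. At each node $v$, compute $X_v$ directly from the
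data and multiply it by the product stored for the parent, or by $1$ at the
root. At a leaf $t$, add $P_t\lambda_t$ to the output. We store the output, one
sum and the $k+1$ products along the current path, which with two scratch
registers take at most $p+n+2$ registers.

The sums cost at most $N$ instructions per level. There are fewer than $2T$
products, costing at most $2mh$ each, and a leaf costs a further $2pm$. The
total is at most $(k+1)N+6Tmp=(k+1)(1+6p/d)N$. \qed

\subsection{Proofs of the corollaries in section~\ref{sec:loss}}

\subsubsection{Corollary~\ref{cor:bs}}
Take the tree loss with
\[
  \varepsilon=\tfrac14,\qquad a=4\sigma K,\qquad h=20a^{k+1},\qquad
  p=2Kh,\qquad b=224\,kKa^k,\qquad d=3Kp,
\]
and let $F=2N$. The first and last inequalities of \eqref{eq:star} hold with
equality. By proposition~\ref{prop:cell}, $L$ has a straight-line program with
$Kh+2\le p$ registers and at most $F$ instructions. By theorem~\ref{thm:real},
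computing its $p$ partial derivatives in $\theta$ with $\sigma p$ registers
takes at least $(k+1)N/2=(k+1)F/4$ reads.

It remains to bound $F$. We have $a\ge32$ and $7k\le K\le a/4$, so
$224kK\le2a^2$ and $b\le a^{k+3}$. Hence
\[
  F=2b^kdh=4800K^2a^{2k+2}b^k\le a^{2k+6}a^{k(k+3)}=a^{(k+2)(k+3)} .
\]
Finally, $K\le8k^2$ gives $a\le32\sigma k^2$. \qed

\subsubsection{Corollary~\ref{cor:check}}
Let $k=r-1$, so that $k\ge1$, $k\alpha<1$ and $K=r(r+2)$. Fix an integer
$\sigma\ge2/\delta$, and fix $\varepsilon>0$ with
$(1-2\varepsilon)r\ge(r-\delta)(1+\varepsilon)$. Take
\[
  a=4\sigma K,\qquad h=n/K,\qquad b=T^{1/k},\qquad
  p=\lceil nT^\alpha/\sigma\rceil,\qquad d=\lceil3Kp/\varepsilon\rceil .
\]
The first inequality of \eqref{eq:star} holds for large $n$. As $T\to\infty$ we
have $p/h\sim Kb^{k\alpha}/\sigma$, uniformly in $h$. So for large $T$ the other
two inequalities hold, and $p\le\delta nT^\alpha$.

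By proposition~\ref{prop:cell}, the loss takes $F\le(1+\varepsilon)N$
instructions. Since $\sigma p\ge nT^\alpha$, theorem~\ref{thm:real} shows that
the gradient needs at least $(1-2\varepsilon)rN\ge(r-\delta)F$ reads. \qed

\subsection{Proof of lemma~\ref{lem:round}}

Each track computes a continuous function, so the set of inputs on which it
agrees with $G$ is closed. Countably many of these sets cover a nonempty open
set. By the Baire category theorem, one track agrees with $G$ on a closed cube
of side $1/J$, for some positive integer $J$. Fix this track and cube.

Let $q$ be a prime and $H=Jq$. For each input coordinate, choose $q$ consecutive
integers $y$ such that $y/H$ lies in the corresponding side of the cube. They
represent every residue modulo $q$. This lifts each input over $\FF_q$,
coordinate by coordinate, to a point $y/H$ of the cube. By homogeneity,
\[
  H^{k+2}\,G(y/H)=G(y),
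\]
and the right side is an integer vector whose reduction modulo $q$ is the
required output.

The finite program follows the addresses of the track and runs it on the lifted
input, rounding each state to a nearest point of the lattice $\eta\ZZ^S$.
Because the track consists of finitely many Lipschitz maps, there is a constant
$C\ge1$, independent of $q$ and $\eta$, such that every coordinate of every
state and of the output changes by at most $C\eta$. Take $\eta=1/(3CH^{k+2})$.
Then $G(y)$ is recovered from the last rounded state by applying $\psi$,
multiplying by $H^{k+2}$ and rounding to the nearest integer vector.

The exact states are bounded on the cube, so the rounded states lie in a
bounded set that does not depend on $q$. There are therefore at most
$(C'q^{k+2})^S$ of them, with $C'$ independent of $q$. For $q\ge C'$, this is at
most $q^{(k+3)S}$. \qed

\subsection{Proof of theorem~\ref{thm:inputs}}

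In a correct run, let $\tau_v$ be the first time that a pair $(t,\gamma)$ with
$t$ below $v$ is written. Call a child $w$ of $v$ \emph{lazy} if some input
below $w$ is not read between $\tau_v$ and $\tau_w$.

\paragraph{Lazy children are rare}
Fix an internal node $v$, a configuration $C$ and a value $y\in\FF_q$. Consider
the experiment of starting the program from $C$ on a uniformly random input.
Suppose it writes a pair $(t,\gamma)$ with $t$ below a child $w$ of $v$, that
this is the first such pair for $w$ in the experiment, and that some input below
$w$ has not yet been read in the experiment. We then perform a \emph{test}: we
expose all inputs below $w$ and check whether
\[
  \gamma=y+\sum_{u\text{ on the path from }w\text{ to }t}X_u .
\]
The right side involves only inputs below $w$. Each has a coefficient between
$1$ and $k$, which is nonzero in $\FF_q$.

The values exposed by earlier reads and tests determine the decision to test
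and the pair $(t,\gamma)$. They leave some input below $w$ uniformly
distributed, since earlier tests concern other children. Thus each test passes
with conditional probability $1/q$. The probability that at least $\ell$ tests
occur and the first $\ell$ all pass is at most $q^{-\ell}$.

Now suppose the true run on an input is correct and $v$ has at least $\ell$ lazy
children. Then the event just described occurs on that input, with $C$ the
configuration at time $\tau_v$ and $y$ the sum of $X_u$ over $v$ and its
ancestors. A union bound over $C$ and $y$ shows that such inputs have density at
most $q^{S+1-\ell}$.

Take $\ell=2S+3$. There are fewer than $T$ internal nodes, and $T\le q^S$
because pairs with different $t$ are written by different configurations. So
the correct inputs on which some node has at least $\ell$ lazy children have
density at most $q^{-2}<1/2$. Hence there is a correct run in which every node
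has at most $2S+2$ lazy children.

\paragraph{Counting reads}
In that run, at each depth $j=1,\dots,k$, at least a fraction $1-(2S+2)/b$ of the
nodes are not lazy. For such a node $w$ with parent $v$, all $T/b^j$ inputs
below $w$ are read between $\tau_v$ and $\tau_w$. Nodes on a common path have
disjoint intervals, and other pairs have disjoint sets of inputs, so no read is
counted twice. The total is at least $kT(1-(2S+2)/b)$. \qed

\end{document}
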